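\documentclass[11pt,leqno]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{conjecture}[lemma]{Conjecture}
\theoremstyle{definition}
\newtheorem{construction}[lemma]{Construction}
\newtheorem{notation}[lemma]{Notation}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand\bC{\mathbb C}
\newcommand\bE{\mathbb E}
\newcommand\bF{\mathbb F}
\newcommand\bG{\mathbb G}
\newcommand\bH{\mathbb H}
\newcommand\bK{\mathbb K}
\newcommand\bL{\mathbb L}
\newcommand\bN{\mathbb N}
\newcommand\bQ{\mathbb Q}
\newcommand\bR{\mathbb R}
\newcommand\bS{\mathbb S}
\newcommand\bT{\mathbb T}
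\newcommand\bZ{\mathbb Z}
\newcommand\cB{\mathcal B}
\newcommand\cN{\mathcal N}
\newcommand\cT{\mathcal T}
\DeclareMathOperator{\bu}{bu}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\Map}{Map}

\title{Transfinite joins and the non-Borel class of compact groups\\ satisfying the Baum-D\k{a}browski-Hajac conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chirvasitu and D\k{a}browski refuted the Borsuk-Ulam-type conjecture of Baum, D\k{a}browski and Hajac, and listed the compact abelian groups for which it holds. We show that no Borel criterion extends their list to all compact metrizable groups. For every prime $p$, the metrizable pro-$p$ groups satisfying the conjecture form a complete coanalytic set, already among torsion-free metabelian groups and among torsion-free two-generator groups. There is instead a transfinite criterion: a profinite group satisfies the conjecture exactly when it acts non-freely on one of its transfinite self-joins. The ordinals needed for metrizable groups are countable, and cofinal in $\omega_1$.
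\end{abstract}

\noindent MSC 2020: 22C05; 54H15; 57S10; 20E18; 03E15; 55M20; 19L47; 54F45

\section*{Introduction}

This paper is about deciding which compact groups obey the topological form of \cite[Conjecture 2.3, Type 1]{bdh}. Compact spaces are Hausdorff, groups act on the left, and the join $X*Y$ of two $\bG$-spaces carries the diagonal action.

\begin{conjecture}[BDH]\label{cj}
If a non-trivial compact group $\bG$ acts freely on a non-empty compact space $X$, then no continuous map $X*\bG\to X$ is equivariant.
\end{conjecture}

Call $\bG$ a \emph{BDH group} if this conclusion holds for all such $X$. For $\bG=\bZ/2$ and $X$ a sphere it is the Borsuk-Ulam theorem; for the connection with the Hilbert-Smith problem see \cite{cdt}. The property passes from a closed subgroup to the ambient group, and groups with torsion have it \cite[Proposition 4.1]{mv}. This reduced the conjecture to the $p$-adic integers $\bZ_p$ \cite{cp}, where Chirvasitu and D\k{a}browski disproved it \cite{cd}. They also showed that non-profinite compact groups are BDH \cite[Corollary 1.11]{cd}, and that a profinite abelian group is BDH if and only if it has torsion \cite[Theorem 0.2]{cd}.

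What remains of the conjecture is thus the problem of classifying the torsion-free profinite BDH groups. One might hope that there are none, or at least that they can be recognized from their subgroups or their cohomology. We determine the exact complexity of this problem, and it is as large as it could be.

Fix a prime $p$. Let $F_2$ and $F_\omega$ be the free pro-$p$ groups of rank $2$ and of countably infinite rank. For a metrizable profinite group $F$, the closed normal subgroups $R\le F$ form a compact metrizable space $\cN(F)$ under the Vietoris topology. This is the usual parameter space for the quotients $F/R$ (cf.\ \cite{nies}); for $F=F_\omega$ these are all the metrizable pro-$p$ groups. Being metabelian is a closed condition and being torsion-free is a $G_\delta$ condition. A coanalytic set is \emph{complete} if every coanalytic subset of a Polish space is its preimage under a Borel map. Such a set is not Borel, nor even analytic.

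\begin{theorem}\label{th:main}
For every prime $p$, the BDH groups form a complete coanalytic subset of each of the following Polish spaces:
\begin{enumerate}[(a),wide]
\item the space $\cN(F_\omega)$ of metrizable pro-$p$ groups;
\item its subspace of torsion-free metabelian groups;
\item the subspace of $\cN(F_2)$ consisting of the torsion-free two-generator pro-$p$ groups.
\end{enumerate}
\end{theorem}

So no condition assembled from countably many statements about finite quotients, by countable conjunctions, disjunctions and negations, characterizes BDH groups. An exact criterion does exist if Milnor's joins are continued transfinitely. For ordinals $\alpha\ge1$ and limit ordinals $\lambda$, set
\[
\bG^{*1}:=\bG,\qquad \bG^{*(\alpha+1)}:=\bG^{*\alpha}*\bG,\qquad
\bG^{*\lambda}:=\coprod_{\alpha<\lambda}\bG^{*\alpha}.
\]
The coproduct is taken among \emph{compact} $\bG$-spaces. It is the spectrum of the $C^*$-algebra of those bounded continuous functions on the disjoint union that have norm-continuous $\bG$-orbits.

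\begin{theorem}\label{th:crit}
For a profinite group $\bG$ the following are equivalent.
\begin{enumerate}[(a),wide]
\item $\bG$ is not a BDH group.
\item $\bG$ acts freely on $\bG^{*\alpha}$ for every ordinal $\alpha$.
\item For every open normal $N\le\bG$ there are $d\ge 1$ and an infinite sequence
\[
(\bG/N)^{*d}=Y_0\longleftarrow Y_1\longleftarrow Y_2\longleftarrow\cdots
\]
of non-empty finite $\bG$-complexes and nullhomotopic equivariant maps.
\end{enumerate}
For metrizable $\bG$ it is enough to test (b) on countable ordinals.
\end{theorem}

Write $\bu(\bG)$ for the least $\alpha$ such that $\bG^{*\alpha}$ is not free, with $\bu(\bG):=\infty$ if there is none. The positive cases of the conjecture recalled above all follow from a Borsuk-Ulam theorem for the finite joins of a subgroup $\bZ/\ell$ or $\widehat{\bQ}$, so they have $\bu(\bG)=\omega$. They are only the first level of a hierarchy.

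\begin{corollary}\label{cor:main}
Let $\mathcal C$ consist of the metrizable torsion-free metabelian pro-$p$ BDH groups, or of the torsion-free two-generator pro-$p$ BDH groups.
\begin{enumerate}[(1),wide]
\item The ordinals $\bu(\bG)$, $\bG\in\mathcal C$, are countable and cofinal in $\omega_1$.
\item There is no countable family of BDH groups such that every $\bG\in\mathcal C$ has a closed subgroup isomorphic to one of them.
\item For some $\bG\in\mathcal C$, every finite quotient $Q$ admits a single $d$ for which there are equivariant maps $\bG^{*n}\to Q^{*d}$ for all finite $n$.
\end{enumerate}
\end{corollary}

The substance of the paper is the construction, for each tree $T$ of infinite height, of a torsion-free metabelian group $\bG_T$ that is BDH exactly when $T$ has no infinite branch (Theorem \ref{th:trees}). The elements of $\bG_T$ are separated by a sequence of monomial representations, and the nodes of $T$ index iterated $p$-th roots of each of these, much as in the tree presentations of abelian $p$-groups of large Ulm length.
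\begin{itemize}[wide]
\item An infinite branch assembles the roots into maps onto torsion-free virtually abelian groups, and the shift construction of \cite{cd} then applies.
\item If there is no branch, we build free $\bG_T$-spaces on which arbitrarily high powers of a $K$-theoretic Euler class survive. Each root raises dimension only over a thin set, and by K\"onig's lemma each point meets finitely many of these sets. The orbit spaces are therefore countable unions of finite-dimensional compacta, and this forces the BDH property.
\end{itemize}

\section{Nullhomotopic towers and transfinite joins}\label{se:towers}

Groups in this section are profinite. A \emph{finite $\bG$-complex} is a non-empty finite simplicial complex on which a finite quotient of $\bG$ acts simplicially. We subdivide whenever convenient. Nullhomotopies are never required to be equivariant. Recall from \cite[Lemma 4.1]{mv} or \cite[Proposition 1.1]{cd} that, for $X$ compact and non-empty,
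\begin{equation}\label{eq:null}
\text{a $\bG$-map $X\to Y$ extends equivariantly to $X*\bG$}\iff\text{it is nullhomotopic.}
\end{equation}
A \emph{null tower} is a sequence $Y_0\leftarrow Y_1\leftarrow\cdots$ of finite $\bG$-complexes and nullhomotopic $\bG$-maps. The following is the shift construction of \cite[Theorem 1.2]{cd}.

\begin{lemma}\label{le:shift}
If every $1\ne g\in\bG$ acts without fixed points on the first term of some null tower, then $\bG$ is not BDH.
\end{lemma}
\begin{proof}
For a null tower with maps $h_i:Y_{i+1}\to Y_i$, the self-map $(y_i)_i\mapsto(h_i(y_{i+1}))_i$ of $\prod_iY_i$ is equivariant and nullhomotopic. Take the product of these spaces and self-maps, with one tower for each $g\neq 1$. The action on the product is free, and \eqref{eq:null} applies.
\end{proof}

\begin{lemma}\label{le:approx}
Let $X$ be a non-empty compact $\bG$-space.
\begin{enumerate}[(1),wide]
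\item $X$ is free if and only if for each open normal $N$ there is a $\bG$-map $X\to(\bG/N)^{*d}$ for some $d$.
\item A nullhomotopic $\bG$-map $f:X\to Y$ into a finite $\bG$-complex factors equivariantly as $X\to Y'\to Y$, with $Y'$ a finite $\bG$-complex and $Y'\to Y$ nullhomotopic.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) If $X$ is free, then $X/N\to X/\bG$ is a principal $\bG/N$-bundle, and a finite trivializing cover with a partition of unity gives the map. Conversely, such a map confines all stabilizers to $N$.

(2) Embed $Y$ in a Euclidean space $V$, and choose $\varepsilon>0$ so that its open $\varepsilon$-neighborhood $O$ retracts onto it. Let $H_t$ be a homotopy from $f$ to a constant $y_0$, and choose $m$ with $\|H_{i/m}-H_{(i+1)/m}\|<\varepsilon/3$ for all $i<m$. Averaging over a small open normal subgroup $N$ gives $N$-invariant maps $f_i:X\to V$ within $\varepsilon/3$ of $H_{i/m}$, for $0<i<m$. The map
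\[
X\to Y\times(V^{m-1})^{\bG/N},\qquad x\mapsto\big(f(x),\ hN\mapsto(f_i(hx))_i\big)
\]
is equivariant, with $\bG$ permuting the factors of the second space by right translation. Its image lies in the open set of those $(y,v)$ for which the polygonal path $y,v_1(N),\dots,v_{m-1}(N),y_0$ stays in $O$. Let $Y'$ be an invariant compact polyhedron lying between the image and that open set. The projection $Y'\to Y$ is nullhomotopic in $O$, hence in $Y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:crit}]
\textbf{(a) $\Rightarrow$ (b):} Given a free compact $X\neq\emptyset$ and a $\bG$-map $X*\bG\to X$, transfinite induction provides $\bG$-maps $\bG^{*\alpha}\to X$ for all $\alpha$.

\textbf{(b) $\Rightarrow$ (c):} Let $\kappa$ be an uncountable regular cardinal exceeding the number of isomorphism classes of finite $\bG$-complexes. For metrizable $\bG$ take $\kappa=\omega_1$. We use (b) only for $\alpha<\kappa$. Call a finite $\bG$-complex \emph{good} if it receives a $\bG$-map from every $\bG^{*\alpha}$, $\alpha<\kappa$. Since $\bG^{*\alpha}$ maps to $\bG^{*\beta}$ for $\alpha<\beta$, cofinally many $\alpha$ suffice.

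By Lemma \ref{le:approx}(1) and the pigeonhole principle, $(\bG/N)^{*d}$ is good for some $d$. If $Y$ is good, then for each $\alpha<\kappa$ a map $\bG^{*(\alpha+1)}\to Y$ restricts to a nullhomotopic map on $\bG^{*\alpha}$. By Lemma \ref{le:approx}(2) the restriction factors through a nullhomotopic $Y'_\alpha\to Y$. One complex $Y'$ occurs for cofinally many $\alpha$, and it is good. Iterating gives the tower.

\textbf{(c) $\Rightarrow$ (a):} This is Lemma \ref{le:shift}.
\end{proof}

For closed $\bH\le\bG$, induction on $\alpha$ gives $\bH$-maps $\bH^{*\alpha}\to\bG^{*\alpha}$. Hence
\begin{equation}\label{eq:mono}
\bH\le\bG\quad\Longrightarrow\quad\bu(\bG)\le\bu(\bH).
\end{equation}

\begin{proposition}\label{pr:upper}
Let $F$ be a metrizable profinite group. The set of $R\in\cN(F)$ for which $F/R$ is BDH is coanalytic. For every countable $\alpha$, the set $\{R:\bu(F/R)\le\alpha\}$ is Borel.
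\end{proposition}
\begin{proof}
There are countably many finite $F$-complexes $Y$ up to isomorphism. For each one, the set $\cB_1(Y)$ of those $R$ that act trivially on $Y$ is clopen. Fix a neighborhood basis $(N_n)_n$ of open normal subgroups of $F$. The complex $Y_{n,d}(R):=(F/RN_n)^{*d}$ is a locally constant function of $R$.

By Theorem \ref{th:crit}, $F/R$ is not BDH exactly when for every $n$ there are $d$ and a sequence $(Y_i)_i$ of finite $F$-complexes such that $Y_0=Y_{n,d}(R)$, each $Y_{i+1}$ admits a nullhomotopic $F$-map to $Y_i$, and $R\in\bigcap_i\cB_1(Y_i)$. This is an analytic condition.

Let $\cB_\alpha(Y)$ consist of those $R\in\cB_1(Y)$ for which $(F/R)^{*\alpha}$ maps equivariantly to $Y$. By \eqref{eq:null} and Lemma \ref{le:approx}(2),
\[
\cB_{\alpha+1}(Y)=\cB_1(Y)\cap\bigcup_{Y'}\cB_\alpha(Y'),
\]
where $Y'$ ranges over the finite $F$-complexes admitting a nullhomotopic $F$-map to $Y$. At limit ordinals $\cB_\lambda(Y)=\bigcap_{\alpha<\lambda}\cB_\alpha(Y)$. So $\cB_\alpha(Y)$ is Borel for countable $\alpha$. Finally, by Lemma \ref{le:approx}(1), $\bu(F/R)>\alpha$ means that for every $n$ there is $d$ with $R\in\cB_\alpha(Y_{n,d}(R))$.
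\end{proof}

We will also need a supply of non-BDH groups. The first step extends the obstruction argument of \cite[Theorem 1.6]{cd} from $\widehat\bZ$ to groups of finite cohomological dimension.

\begin{lemma}\label{le:compress}
Suppose $\cd\Gamma+3\le d<\infty$, and let $N\le\Gamma$ be open and normal. For every $m$ there is a $\Gamma$-map $(\Gamma/N')^{*m}\to(\Gamma/N)^{*d}$ for all sufficiently small open normal $N'$.
\end{lemma}
\begin{proof}
The target $Y$ is $(d-2)$-connected, and in particular simply connected. Write $EQ$ for the bar construction on a finite group $Q$. A free $Q$-complex of dimension $n$ maps equivariantly to the skeleton $EQ^{(n)}$. It therefore suffices to find, for each $n$, some $N'\le N$ and a $\Gamma$-map $E(\Gamma/N')^{(n)}\to Y$.

For $n\le d-1$ take $N'=N$. Given such a map for some $n\ge d-1$, its obstruction class lies in $H^{n+1}(\Gamma/N',\pi_nY)$. The strict cohomological dimension of $\Gamma$ is at most $\cd\Gamma+1$ \cite[\S I.3.2]{ser}, so this class inflates to zero over some $\Gamma/N''$. By naturality, the pulled-back map on $E(\Gamma/N'')^{(n)}$ extends to the next skeleton after a change on the $n$-cells.
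\end{proof}

Say that a profinite group is \emph{residually of finite cohomological dimension} if its continuous homomorphisms to profinite groups of finite cohomological dimension separate points. Closed subgroups have no larger cohomological dimension, so the homomorphisms may be taken surjective.

\begin{proposition}\label{pr:ext}
Let $\bK\le\bE$ be a closed normal subgroup which is residually of finite cohomological dimension, with $\cd(\bE/\bK)<\infty$. Then $\bE$ is not BDH.
\end{proposition}
\begin{proof}
Fix a surjection $\psi:\bK\to\Gamma$ with $\cd\Gamma<\infty$, and a $d$ to which Lemma \ref{le:compress} applies for both $\Gamma$ and $\bE/\bK$. For open normal $N\le\bE$ put
\[
B_N:=\bE/\bK N,\qquad \Gamma_N:=\Gamma/\psi(\bK\cap N),\qquad A_N:=\Gamma_N^{*(d^2+1)}.
\]
The open subgroup $\bK N$ acts on $A_N$ through $\bK N/N\cong\bK/(\bK\cap N)\to\Gamma_N$. Let
\[
C_N:=\{f:\bE\to A_N\ :\ f(ue)=uf(e)\text{ for }u\in\bK N,\ e\in\bE\},\qquad (gf)(e):=f(eg)
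\]
be the coinduced $\bE$-space. It is a finite power of $A_N$, so $Y_N:=B_N^{*d}\times C_N$ is a finite $\bE$-complex.

We claim that for small $N'\le N$ there is a nullhomotopic $\bE$-map $Y_{N'}\to Y_N$. Lemma \ref{le:compress} provides equivariant maps
\[
B_{N'}^{*(d+1)}\to B_N^{*d}\qquad\text{and}\qquad\gamma:A_{N'}\to\Gamma_N^{*d}.
\]
The first restricts to a nullhomotopic map on $B_{N'}^{*d}$, which gives the first component. For the second, choose representatives $b_i$ of the $\bK N$-orbits in $B_{N'}$ and set
\[
\theta:B_{N'}\times C_{N'}\to\Gamma_N^{*d},\qquad \theta(ub_i,f):=u\,\gamma(f(u^{-1}))\quad(u\in\bK N).
\]
This is well defined because $b_i$ has stabilizer $\bK N'$ and $\gamma$ is $\bK N'$-equivariant. It is a $\bK N$-map, and hence so is
\[
\Theta:Y_{N'}\to(\Gamma_N^{*d})^{*d}\subset A_N,\qquad
\Big(\sum_{l=1}^dt_lc_l,\ f\Big)\mapsto\sum_{l=1}^dt_l\,\theta(c_l,f).
\]
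The map $\Theta$ is nullhomotopic since the displayed inclusion is. The $\bE$-map $Y_{N'}\to C_N$, $y\mapsto(e\mapsto\Theta(ey))$, then has nullhomotopic coordinates. This proves the claim.

Every $Y_N$ thus begins a null tower. An element fixing a point $(b,f)\in Y_N$ lies in $\bK N$ and fixes $f(1)\in A_N$, so it has trivial image in $\Gamma_N$. As $N$ and $\psi$ vary, only the identity meets all of these conditions. Apply Lemma \ref{le:shift}.
\end{proof}

In the other direction, the BDH property will be detected by the next result. The covering argument in its proof is the familiar one showing that countable-dimensional compacta have Haver's property C \cite{hav}.

\begin{proposition}\label{pr:test}
Suppose $\bG$ is not BDH, and let $\chi$ be a continuous character of $\bG$ of order $p$. There is $k\ge1$ with the following property. If $Z$ is a compact metrizable free $\bG$-space, and $Z/\bG$ is a countable union of closed finite-dimensional subsets, then there is a $\bG$-map $Z\to\chi^{\oplus k}\setminus\{0\}$.
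\end{proposition}
\begin{proof}
Let $X\ne\emptyset$ be compact and free, with a $\bG$-map $\phi:X*\bG\to X$. Lemma \ref{le:approx}(1) gives $k$ and a $\bG$-map $X\to(\bG/\ker\chi)^{*k}\subset V\setminus\{0\}$, where $V:=\chi^{\oplus k}$.

We first construct open normal subgroups $N_1,N_2,\dots$ and $\bG$-maps
\[
X*J_n\to V\setminus\{0\},\qquad J_n:=\bG/N_n*\cdots*\bG/N_1,\quad J_0:=\emptyset.
\]
Composing the $n$-th map with $\phi*\mathrm{id}$ gives $X*\bG*J_n\to V\setminus\{0\}$. Right translation on the middle factor commutes with the $\bG$-action. Averaging over right translations by a small enough $N_{n+1}$ creates no zeros, and the result descends to $X*J_{n+1}$.

It remains to map $Z$ to some $J_n$. Write $Z/\bG=\bigcup_jC_j$ with $C_j$ closed and $\dim C_j\le d_j<\infty$. Split the positive integers into blocks $I_j$ of size $d_j+1$, and put $N^j:=\bigcap_{i\in I_j}N_i$. The principal $\bG/N^j$-bundle $Z/N^j\to Z/\bG$ is locally trivial. By Ostrand's theorem \cite[\S 3.2]{eng}, $C_j$ is covered by $d_j+1$ finite families of pairwise disjoint closed sets, each set lying in a trivializing open set. Enlarging these slightly, we cover $C_j$ by open sets $O_i\subseteq Z/\bG$, $i\in I_j$, over each of which the bundle is trivial. The preimage of $O_i$ in $Z$ then maps equivariantly to $\bG/N^j$, hence to $\bG/N_i$. Finitely many sets $O_1,\dots,O_n$ cover $Z/\bG$, and a partition of unity yields a $\bG$-map $Z\to J_n$.
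\end{proof}

\section{Monomial representations and $K$-theoretic lifts}\label{se:lifts}

We now give two ways of lifting a free action to a larger finite $p$-group, preserving a $K$-theory class and keeping control of the fibers. Here $K_Q$ is equivariant complex $K$-theory \cite{seg}, with compact supports on non-compact spaces, and $R(Q)$ is the representation ring. For free $Z$ we have $K_Q(Z)=K(Z/Q)$. The use of $K$-theoretic Euler classes in Borsuk-Ulam theorems is classical; see for instance \cite{bar}.

\begin{notation}
Throughout, $Q$ is a finite $p$-group and $\mu_m$ is the group of $m$-th roots of unity. Let $\mathsf M_n$ be the discrete group of monomial $n\times n$ matrices whose non-zero entries are $p$-power roots of unity. Raising entries to the $p$-th power is a surjective homomorphism $\Phi:\mathsf M_n\to\mathsf M_n$ with kernel $\mu_p^n$. The coordinatewise power map on $\bC^n$ satisfies $(mw)^p=\Phi(m)w^p$.

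A \emph{monomial representation} is a homomorphism $\rho:Q\to\mathsf M_n$. We write $\bC^n_\rho$ for its space and $\bT_\rho:=(\bS^1)^n\subset\bC^n_\rho$ for its \emph{torus}.

A \emph{gauge} for $\rho$ on a $Q$-space $Z$ is a pair $(\sigma,U)$, where $\sigma:Z\to\bC^n_\rho$ is equivariant, $U\subseteq Z$ is open and invariant, and no coordinate of $\sigma$ vanishes anywhere on $Z\setminus U$. Gauges pull back along equivariant maps.
\end{notation}

\subsection{Mapping into a free torus}

A \emph{stable section} of a $Q$-space $M$ over $Z$ is a $Q$-map $s:Z\to\Map_*(\bS^r,M_+\wedge\bS^r)$, for some $r\ge1$, such that each $s(z)$ has degree one after projection to $\bS^r$. The action on $\bS^r$ is trivial.

The next lemma produces stable sections by passing to a wreath product. Killing homology by diagonal maps is an idea familiar from the mitotic groups of \cite{mit}.

\begin{lemma}\label{le:stable}
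Let $M$ be a closed connected smooth $Q$-manifold, and $Z$ a finite free $Q$-complex of dimension at most $d$, where $d\ge1$. For a power $q$ of $p$ put
\[
S_q:=(\bZ/q)^d,\qquad M_q:=(M^{S_q}\times\bR^d)/\bZ^d,
\]
where $\bZ^d$ permutes the factors of $M^{S_q}$ and translates $\bR^d$, while $Q$ acts diagonally on $M^{S_q}$. For some $q$, the $Q$-space $M_q$ has a stable section over $Z$.
\end{lemma}
\begin{proof}
Put $\Lambda:=\bZ^d$ and $B:=\bR^d/\Lambda$. The surjections $S_{q'}\to S_q$ induce $Q$-embeddings $M_q\to M_{q'}$ of bundles over $B$. Fix $j\ge1$ and let $W_q:=H_j(M^{S_q};\bF_p)$. We claim that
\begin{equation}\label{eq:e2}
\varinjlim_qH_i(\Lambda,W_q)=0\qquad\text{for }i<d.
\end{equation}

Choose $p^e\ge j$ and put $q':=p^{e+1}q$. The K\"unneth formula decomposes $W_{q'}$ according to the set $I\subseteq S_{q'}$ of tensor factors having positive degree, and $0<|I|\le j$. The stabilizer of $I$ in $S_{q'}$ acts freely on $I$, so it is annihilated by $p^e$. The stabilizer of $I$ in $\Lambda$ therefore lies in $pq\Lambda$. Thus $W_{q'}$ is induced, and so also coinduced, from the finite-index subgroup $pq\Lambda$.

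It follows that $W_q\to W_{q'}$ factors through the canonical map $W_q\to\mathrm{CoInd}_{pq\Lambda}^\Lambda W_q$. On homology, the latter induces the transfer \cite[\S III.9]{bro}
\[
H_i(\Lambda,W_q)\to H_i(q\Lambda,W_q)\to H_i(pq\Lambda,W_q).
\]
The group $q\Lambda\cong\bZ^d$ acts trivially on $W_q$, so the second arrow is $p^{d-i}$ times an isomorphism. It vanishes for $i<d$, which proves \eqref{eq:e2}.

Let $M_\infty$ be the mapping telescope of the $M_q$, and let $C$ be the mapping cone of $M_{\infty+}\to B_+$. By \eqref{eq:e2}, the $E^2$-term of the colimit of the Serre spectral sequences vanishes off the bottom row in total degrees at most $d$. Hence $\widetilde H_n(C;\bF_p)=0$ for $n\le d+1$. Apply the Hurewicz theorem to the smash product of $C$ with the mod $p$ Moore spectrum: it shows that $p$ acts bijectively on the stable homotopy groups $\pi_n^s(C)$ for $n\le d$. Since the bundles $M_q\to B$ have connected fibers, we also have $\pi_0^s(C)=\pi^s_1(C)=0$.

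Let $Y$ be the homotopy fiber of
\[
\Omega^\infty\Sigma^\infty M_{\infty+}\to\Omega^\infty\Sigma^\infty B_+
\]
over the degree-one point determined by $0\in B$. The action of $Q$ on the base is trivial, so $Y$ is a $Q$-space. Non-equivariantly it is weakly equivalent to an infinite loop space with $\pi_iY=\pi^s_{i+1}(C)$. It is therefore connected and simple, and $\pi_iY$ is a $\bZ[1/p]$-module for $1\le i\le d-1$. For these $i$ the obstruction groups $H^{i+1}(Q,\pi_iY)$ vanish, because $Q$ is a $p$-group. We obtain $Q$-maps
\[
Z\to EQ^{(d)}\to Y\to\Omega^\infty\Sigma^\infty M_{\infty+}.
\]
By compactness the composite involves only finitely many suspensions and a finite part of the telescope. That part retracts equivariantly onto some $M_q$.
\end{proof}

A stable section can be traded for a finite-to-one map. The simplex-by-simplex replacement that achieves this is in the spirit of Williams' construction \cite{wil}.

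\begin{lemma}\label{le:light}
Let $Z$ and $M$ be finite free $Q$-complexes, and suppose $M$ has a stable section over $Z$. There are an invariant compact polyhedron $Z'\subseteq Z\times M$ and a finite-to-one $Q$-map $\pi:Z'\to Z$ such that $\pi^*:K_Q(Z)\to K_Q(Z')$ is injective.
\end{lemma}
\begin{proof}
Use a triangulation of $Z$ lifted from $Z/Q$, and write $\widehat\Delta$ for the barycenter of a simplex $\Delta$. Let $Z'$ be the convex cell complex with cells
\[
[\widehat\Delta_0,\dots,\widehat\Delta_l]\times\tau,\qquad
\Delta_0\subsetneq\cdots\subsetneq\Delta_l\text{ in }Z,\quad
\tau\text{ in }M,\quad\dim\tau\le\dim\Delta_0.
\]
For an $m$-simplex $\Delta$, let $Z'_\Delta$ be the part of $Z'$ over $\Delta$. It has two properties:
\begin{enumerate}[(i),wide]
\item $\dim Z'_\Delta\le m$, because $l+\dim\Delta_0\le\dim\Delta_l$;
\item the radial contraction of $\Delta$ deformation retracts $Z'_\Delta$ onto $\{\widehat\Delta\}\times M^{(m)}$.
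\end{enumerate}

The stable section defines a $Q$-map $t:Z_+\wedge\bS^r\to(Z\times M)_+\wedge\bS^r$ which sends $\Delta_+\wedge\bS^r$ into $(\Delta\times M)_+\wedge\bS^r$. The space $\Delta_+\wedge\bS^r$ arises from $(\partial\Delta)_+\wedge\bS^r$ by attaching one $(m+r)$-cell. By (ii), the pair
\[
\big((\Delta\times M)_+\wedge\bS^r,\ (Z'_\Delta)_+\wedge\bS^r\big)
\]
is $(m+r)$-connected. Induction over the orbits of simplices therefore deforms $t$ equivariantly into $Z'_+\wedge\bS^r$, with each $\Delta_+\wedge\bS^r$ staying over $\Delta$. On orbit spaces we get
\[
(Z/Q)_+\wedge\bS^r\to(Z'/Q)_+\wedge\bS^r\to(Z/Q)_+\wedge\bS^r.
\]
The composite restricts to a degree-one self-map of each $\Delta_+\wedge\bS^r\simeq\bS^r$, so by Mayer-Vietoris it is an isomorphism in $K$-theory. Thus the projection $Z'\to Z$ is injective on $K_Q$.

We now deform the projection to a finite-to-one map. For a cell $e$ of $Z'$, let $\Delta(e)$ be the smallest simplex containing its projection. By (i), $\dim\Delta(e)\ge\dim e$. Choose points $\pi(\widehat e)\in\Delta(e)$ equivariantly, by induction on $\dim e$, avoiding the affine span of $\pi(\widehat e_0),\dots,\pi(\widehat e_i)$ for every chain $e_0\subsetneq\cdots\subsetneq e_i\subsetneq e$. This is possible because these finitely many spans have dimension less than $\dim e$. Extend $\pi$ affinely over the barycentric subdivision of $Z'$. It is injective on each simplex, and linearly homotopic to the projection.
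\end{proof}

\begin{proposition}\label{pr:free}
Let $A\le Q$ be an abelian normal subgroup with abelian quotient, and let $Z$ be a finite free $Q$-complex. For some finite abelian $p$-group $S$, the group $Q':=Q\times S$ has
\begin{itemize}[wide]
\item a monomial representation $\rho$, diagonal on $A\times\{0\}$, such that $Q'$ acts freely on $\bT_\rho$;
\item and a finite free $Q'$-complex $Z'$ with $Q'$-maps $\sigma:Z'\to\bT_\rho$ and $\pi:Z'\to Z$, such that $\pi$ is finite-to-one and $\pi^*:K_Q(Z)\to K_{Q'}(Z')$ is injective.
\end{itemize}
\end{proposition}
\begin{proof}
Let $M$ be the torus of the monomial representation
\[
\bigoplus_{\psi\in\widehat A}\mathrm{Ind}_A^Q\psi\ \oplus\bigoplus_{\psi\in\widehat{Q/A}}\psi .
\]
The subgroup $A$ acts by diagonal matrices, and $Q$ acts freely on $M$. Take $d$ and $q$ as in Lemma \ref{le:stable}, and put $S:=S_q$. Then $M^S\times(\bR/q\bZ)^d$ is the torus of a monomial representation $\rho$ of $Q\times S$, diagonal on $A\times\{0\}$. The action on this torus is free, and $\bT_\rho/S=M_q$. Apply Lemma \ref{le:light} to the free smooth $Q$-manifold $M_q$, and let $Z'$ be the preimage in $Z\times\bT_\rho$ of the resulting polyhedron. Passing to this preimage does not change the orbit space.
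\end{proof}

\subsection{Extracting roots}

Let $Z$ be a finite $Q$-complex, not necessarily free, and let $I\subset R(Q)$ be the augmentation ideal. The Atiyah-Segal theorem \cite[Theorem 2.1]{as} identifies the $I$-adic completion of the finitely generated group $K_Q(Z)$ with $\varprojlim_rK_Q(Z\times Q^{*r})$. Some power of $I$ lies in $pR(Q)$, because $y^{|Q|}$ is congruent modulo $p$ to the Adams operation $\psi^{|Q|}(y)=0$ for $y\in I$. Hence
\begin{equation}\label{eq:as}
x\in K_Q(Z)\setminus\bigcap_mp^mK_Q(Z)\quad\Longrightarrow\quad x\ne0\text{ in }K_Q(Z\times Q^{*r})\text{ for large }r.
\end{equation}

The next construction is a topological, monomial version of the root stack along a divisor \cite{cad}, with its isotropy resolved.

\begin{proposition}\label{pr:root}
Let $Z$ be a finite free $Q$-complex with a gauge $(\sigma,U)$ for $\rho:Q\to\mathsf M_n$. Let $0\ne x\in K_Q(Z)$ have $p$-power additive order. Put
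\[
Q':=\{(g,m)\in Q\times\mathsf M_n:\rho(g)=\Phi(m)\},\qquad\rho'(g,m):=m.
\]
There are a finite free $Q'$-complex $Z'$ and a $Q'$-map $\pi:Z'\to Z$ such that
\begin{itemize}[wide]
\item the fibers of $\pi$ over $Z\setminus U$ are finite;
\item $Z'$ carries a gauge for $\rho'$ of the form $(\sigma',\pi^{-1}U)$;
\item and $\pi^*x\ne0$ in $K_{Q'}(Z')$.
\end{itemize}
\end{proposition}
\begin{proof}
The group $Q'$ is an extension of $Q$ by $\mu_p^n$. After a small equivariant perturbation we may assume $\sigma$ piecewise linear. Choose an invariant piecewise linear $\lambda:Z\to[0,1]$ which vanishes off $U$ and equals $1$ wherever some coordinate of $\sigma$ vanishes. Let $E:=(Q')^{*r}$, embedded in the standard way in $\bR[Q']^r\setminus\{0\}$, with $r$ to be chosen below. Set
\[
P:=\{(z,w)\in Z\times\bC^n_{\rho'}:w^p=\sigma(z)\},\qquad
Z':=\{(z,w,\lambda(z)e):(z,w)\in P,\ e\in E\}.
\]
Let $\pi$ and $\sigma'$ be the first two projections of $Z'$.

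An element of $Q'$ fixing $(z,w,\lambda(z)e)$ lies in $\mu_p^n$, since $Z$ is free. It is trivial if no coordinate of $w$ vanishes. Otherwise $\lambda(z)=1$, and it is trivial because it fixes $e$. So $Z'$ is free. It is compact and semialgebraic, and so is its orbit space, realized by invariant polynomials. A triangulation of the orbit space \cite[Theorem 9.2.1]{bcr} lifts and makes $Z'$ a finite free $Q'$-complex. The first two assertions are now clear.

For the third, write $W:=\bC^n_\rho$ and $W':=\bC^n_{\rho'}$, with $Q'$-equivariant Thom classes $\beta$ and $\beta'$. The proper map $W'\to W$, $w\mapsto w^p$, pulls $\beta$ back to $\tau\beta'$ for a unique $\tau\in R(Q')$. The same map is equivariant for the full diagonal torus, acting on $W'$ by characters $t_1,\dots,t_n$ and on $W$ by their $p$-th powers. Restriction to the origin shows that the corresponding element for the torus is
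\[
\prod_{i=1}^n\frac{1-t_i^p}{1-t_i}=\prod_{i=1}^n(1+t_i+\cdots+t_i^{p-1}).
\]
Thus $\tau$ restricts to the regular representation of $\mu_p^n$, and its $\mu_p^n$-invariant part $\tau_0\in R(Q)$ has virtual dimension $1$. Classes of rank zero on a finite complex are nilpotent, so $\tau_0$ is invertible in $K_Q(Z)=K(Z/Q)$.

Since $\mu_p^n$ acts trivially on $Z$, taking invariants is an additive map $K_{Q'}(Z)\to K_Q(Z)$. It sends $x\tau$ to $x\tau_0\ne0$. So $x\tau$ is a non-zero element of $p$-power order in a finitely generated abelian group. By \eqref{eq:as} we can choose $r$ with
\begin{equation}\label{eq:xtau}
x\tau\ne0\quad\text{in }K_{Q'}(Z\times E).
\end{equation}

Suppose that $\pi^*x=0$. Then $x$ vanishes on $P\times E$, which maps to $Z'$ over $Z$. Now $P\times E$ is the zero set of the proper map
\[
\varphi:Z\times E\times W'\to W,\qquad(z,e,w)\mapsto w^p-\sigma(z).
\]
By continuity of $K$-theory, $x$ vanishes on the compact set $\varphi^{-1}(D)$ for a small closed ball $D$ about $0$. The class $\beta$ comes from the interior of $D$. So $\varphi^*\beta$ comes from an open subset of $Z\times E\times W'$ contained in $\varphi^{-1}(D)$, and $x\cdot\varphi^*\beta=0$. On the other hand, $\varphi$ is properly and equivariantly homotopic to $(z,e,w)\mapsto w^p$, so $x\cdot\varphi^*\beta=x\tau\beta'$. By the Thom isomorphism this contradicts \eqref{eq:xtau}.
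\end{proof}

We will extract infinitely many roots of one representation, and the corresponding open sets have to be in general position.

\begin{lemma}\label{le:gp}
Let $(\sigma,U)$ be a gauge for $\rho:Q\to\mathsf M_n$ on a finite free $Q$-complex $Z$. There are gauges $(\sigma_m,U_m)$ for $\rho$, $m\in\bN$, such that $U_m\subseteq U$ and each point lies in only finitely many $U_m$.
\end{lemma}
\begin{proof}
By freeness and compactness there are equivariant maps $\theta_1,\dots,\theta_r:Z\to\bC^n_\rho$ such that at each point some $\theta_l$ has no vanishing coordinate. (Extend small bump functions times $(1,\dots,1)$ equivariantly.) For $t\in\bC$ put $\sigma^t:=\sigma+\sum_{l=1}^r t^l\theta_l$. The product of the coordinates of $\sigma^t(z)$ is a non-zero polynomial $f_z(t)$ of degree at most $nr$, and its roots depend only on the orbit of $z$.

Since $Z\setminus U$ is compact, some disc about $0$ contains no root of $f_z$ for any $z\notin U$. Inside it choose disjoint open discs $D_m$ with centers $t_m$, and put
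\[
\sigma_m:=\sigma^{t_m},\qquad U_m:=\{z:f_z\text{ has a root in }D_m\}.
\]
Each $U_m$ is open by Rouch\'e's theorem, and no point lies in more than $nr$ of them.
\end{proof}

\section{Groups attached to trees}\label{se:trees}

A \emph{tree} is a set of finite sequences of natural numbers, closed under taking initial segments. It is \emph{well-founded} if it has no infinite branch. Let $\mathsf{Tr}$ be the Polish space of trees that contain sequences of every length. The well-founded trees form a complete coanalytic set \cite[Theorem 27.1]{kec}. This remains true within $\mathsf{Tr}$, since taking the union with a fixed well-founded member of $\mathsf{Tr}$ does not affect well-foundedness.

\begin{theorem}\label{th:trees}
There is a Borel map $\mathsf{Tr}\ni T\mapsto R_T\in\cN(F_\omega)$ such that the groups $\bG_T:=F_\omega/R_T$ have the following properties.
\begin{enumerate}[(1),wide]
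\item $\bG_T$ is torsion-free and metabelian.
\item If $T$ has an infinite branch, then $\bG_T$ is residually of finite cohomological dimension, and is not BDH.
\item If $T$ is well-founded, then $\bG_T$ is BDH.
\end{enumerate}
\end{theorem}

Call the pairs $\nu=(i,s)\in\bN\times\bN^{<\omega}$ \emph{nodes}. The nodes $(i,\emptyset)$ are \emph{initial}. The \emph{children} of $\nu=(i,s)$ are the nodes $\nu m:=(i,s^\frown m)$, $m\in\bN$. Fix an enumeration $\nu_0,\nu_1,\dots$ of all nodes in which parents precede children. For $T\in\mathsf{Tr}$ let $\cT:=\bN\times T$, a forest of copies of $T$.

\begin{construction}\label{con}
We build finite $p$-groups and surjections $\mu_p=Q_0\leftarrow Q_1\leftarrow\cdots$. Representations, gauges and $K$-theory classes are pulled back to later stages without change of notation. Let $\chi$ be the tautological character of $Q_0$, and put $a:=1-\chi$. At stage $j$ we have:
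\begin{itemize}[wide]
\item an abelian normal subgroup $A_j\le Q_j$ with abelian quotient, mapping into $A_{j-1}$ if $j>0$;
\item for each $\nu=\nu_l\in\cT$ with $l<j$, a monomial representation $\rho_\nu$ of $Q_{l+1}$, diagonal on $A_{l+1}$;
\item for each $k\le j$, a finite free $Q_j$-complex $Z_j^k$, with an equivariant map to $Z^k_{j-1}$ if $k<j$, such that
\begin{equation}\label{eq:alive}
a^{k+1}\ne0\quad\text{in }K_{Q_j}(Z^k_j);
\end{equation}
\item for each such $\nu$ and $k$, a gauge $(\sigma^k_\nu,U^k_\nu)$ for $\rho_\nu$ on $Z_j^k$.
\end{itemize}
Whenever a gauge $(\sigma^k_\nu,U^k_\nu)$ is created, we apply Lemma \ref{le:gp} to it at once. The resulting gauges $(\sigma^k_{\nu,m},U^k_{\nu,m})$, $m\in\bN$, are reserved for the children of $\nu$.

The class in \eqref{eq:alive} always has $p$-power order. Indeed, $(1-a)^p=1$ shows that $pa$ is a multiple of $a^2$, and $a$ is nilpotent on a finite free complex.

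Start with $A_0:=Q_0$ and $Z_0^0:=Q_0^{*r}$. For large $r$, \eqref{eq:alive} holds by \eqref{eq:as} applied to a point. To pass from stage $j$ to stage $j+1$, let $\nu:=\nu_j$.
\begin{enumerate}[(I),wide]
\item If $\nu\notin\cT$, keep the group and the complexes unchanged.
\item If $\nu\in\cT$ is initial, apply Proposition \ref{pr:free} to $\bigsqcup_{k\le j}Z^k_j$. This gives $Q_{j+1}:=Q_j\times S$, the representation $\rho_\nu$, and complexes $Z^k_{j+1}\to Z_j^k$. The map to the torus provides gauges with $U^k_\nu:=\emptyset$. Put $A_{j+1}:=A_j\times\{0\}$.
\item If $\nu=\eta m\in\cT$ is a child of $\eta$, apply Proposition \ref{pr:root} for each $k\le j$ to the complex $Z^k_j$, the representation $\rho_\eta$, the gauge $(\sigma^k_{\eta,m},U^k_{\eta,m})$ and the class $a^{k+1}$. The group $Q_{j+1}:=Q'$ and the representation $\rho_\nu:=\rho'$ do not depend on $k$, and $\Phi\circ\rho_\nu=\rho_\eta$. We obtain complexes $Z^k_{j+1}\to Z^k_j$, and gauges for $\rho_\nu$ in which $U^k_\nu$ is the preimage of $U^k_{\eta,m}$. Let $A_{j+1}$ be the preimage of $A_j$. Its elements are pairs consisting of an element of $A_j$ and a diagonal matrix, so it is abelian.
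\end{enumerate}
In all three cases, finish by introducing $Z^{j+1}_{j+1}:=Q_{j+1}^{*r}$. Since $a^{j+2}$ is non-zero in the free abelian group $R(Q_{j+1})$, \eqref{eq:as} gives \eqref{eq:alive} for large $r$. Equip this complex with the gauge $(0,Z^{j+1}_{j+1})$ for each of the finitely many representations defined so far.

We make all choices so that stage $j$ depends only on which of $\nu_0,\dots,\nu_{j-1}$ belong to $\cT$. Finally, put
\[
\bG_T:=\varprojlim_jQ_j,\qquad Z^k:=\varprojlim_{j\ge k}Z^k_j.
\]
\end{construction}

\begin{proof}[Proof of Theorem \ref{th:trees}]
A continuous surjection $F_\omega\to Q_j$ kills almost all free generators, so it lifts to a surjection onto $Q_{j+1}$. Choose compatible surjections $F_\omega\to Q_j$, the $j$-th depending only on the stages up to $j$. Their kernels are locally constant functions of $T$, and they converge in $\cN(F_\omega)$ to their intersection $R_T$. Hence $T\mapsto R_T$ is Borel, and $F_\omega/R_T\cong\bG_T$.

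\textbf{(1)} Every $Q_j$ is metabelian, so $\bG_T$ is too. The representations $\rho_{(i,\emptyset)}$ are faithful on cofinally many $Q_j$, so they separate the points of $\bG_T$. We claim that for $g\in\bG_T$ and $s\in T$,
\begin{equation}\label{eq:order}
\rho_{(i,\emptyset)}(g)\ne1\quad\Longrightarrow\quad\rho_{(i,s)}(g)\text{ has order greater than }p^{|s|}.
\end{equation}
Indeed, the matrix $\rho_{(i,\emptyset)}(g)$ has no fixed point on the torus. So along some cycle of its underlying permutation, the product $\zeta$ of its entries is different from $1$. The product of the entries of $\rho_{(i,s)}(g)$ along the same cycle is a $p^{|s|}$-th root of $\zeta$, and it is an eigenvalue of a power of that matrix. This proves \eqref{eq:order}. Since $T$ has sequences of every length, $\bG_T$ is torsion-free.

\textbf{(2)} Let $\emptyset=s_0,s_1,\dots$ be an infinite branch, and let $\Gamma_i$ be the image of $\bG_T$ under $(\rho_{(i,s_l)})_{l\ge0}$. These quotients separate points. If $n$ is the degree of $\rho_{(i,\emptyset)}$, then the kernel of $\Gamma_i\to\rho_{(i,\emptyset)}(\bG_T)$ is open and embeds in $\varprojlim_l\mu_{p^l}^n\cong\bZ_p^n$. Elements outside this kernel have infinite order by \eqref{eq:order}, so $\Gamma_i$ is torsion-free. By Serre's theorem \cite{ser2}, a torsion-free pro-$p$ group has the same cohomological dimension as its open subgroups. Hence $\cd\Gamma_i\le n$. Now apply Proposition \ref{pr:ext} with $\bK=\bE=\bG_T$.

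\textbf{(3)} Fix $k\ge1$. The space $Z^k$ is a compact metrizable free $\bG_T$-space. By Proposition \ref{pr:test} it is enough to prove the following two statements.

\emph{There is no equivariant map $Z^k\to\chi^{\oplus k}\setminus\{0\}$.} By Stone-Weierstrass and averaging, such a map could be replaced by one that factors through a $Q_j$-map $Z^k_j\to\chi^{\oplus k}$. The zero set of that $Q_j$-map has empty preimage in $Z^k$, and so, by compactness, in some $Z^k_l$. The Euler class $(1-\chi)^k=a^k$ would then vanish on $Z^k_l$, contrary to \eqref{eq:alive}.

\emph{The orbit space $Z^k/\bG_T$ is a countable union of closed finite-dimensional sets.} Regard all $U^k_\nu$ and $U^k_{\nu,m}$ as open invariant subsets of $Z^k$. For $\nu=\nu_l\in\cT$ the construction gives
\[
U^k_\nu=
\begin{cases}
Z^k&\text{if }l<k,\\
\emptyset&\text{if $l\ge k$ and $\nu$ is initial},\\
U^k_{\eta,m}\subseteq U^k_\eta&\text{if $l\ge k$ and }\nu=\eta m.
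\end{cases}
\]
For $z\in Z^k$ consider the set $\cT_z:=\{\nu\in\cT:z\in U^k_\nu\}$. It is closed under passing to parents, and it contains only finitely many initial nodes. By Lemma \ref{le:gp} it contains only finitely many children of any one node. It has no infinite branch, because $T$ is well-founded. By K\"onig's lemma, $\cT_z$ is finite. Therefore $Z^k/\bG_T$ is the union of the closed sets
\[
C_j:=\Big(Z^k\setminus\bigcup_{l\ge j,\ \nu_l\in\cT}U^k_{\nu_l}\Big)\Big/\bG_T,\qquad j\ge k.
\]

Write $B_l:=Z^k_l/Q_l$, so that $Z^k/\bG_T=\varprojlim_lB_l$. For $l\ge j$, the map $B_{l+1}\to B_l$ has finite fibers over the image of $C_j$. In cases (I) and (II) all of its fibers are finite. In case (III), with $\nu_l=\eta m$, the image of $C_j$ avoids $U^k_{\eta,m}/Q_l$, and Proposition \ref{pr:root} applies. The fibers of $C_j\to B_j$ thus embed in inverse limits of finite sets, and have dimension at most zero.

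By Hurewicz's theorem \cite[\S 1.12]{eng}, if a map of compact metrizable spaces has fibers of dimension at most zero, then the dimension of its domain is at most that of its target. So $\dim C_j\le\dim B_j<\infty$.
\end{proof}

It remains to pass to two generators. Embeddings of metrizable pro-$p$ groups in two-generator ones go back to Lubotzky and Wilson \cite{lw}, and Chatzidakis \cite{cha} obtained them with control of torsion. We need one that does not create the BDH property. Its second step is the commutator trick of B.~H. and H.~Neumann \cite{nn}.

\begin{proposition}\label{pr:two}
There is a Borel map $\mathsf{Tr}\ni T\mapsto R'_T\in\cN(F_2)$ such that $\bL_T:=F_2/R'_T$ is torsion-free, contains $\bG_T$ as a closed subgroup, and is BDH if and only if $T$ is well-founded.
\end{proposition}
\begin{proof}
Let $b_1,b_2$ be the free generators of $F_2$. Its closed commutator subgroup $\bH$ is free pro-$p$ of countably infinite rank \cite[\S 8.6]{rz}. Identify $\bH$ with $F_\omega$, so that we have a surjection $\phi:\bH\to\bG_T$. A continuous section of $F_2\to\bH\backslash F_2$ \cite[\S I.1.2]{ser} gives a continuous map $r:F_2\to\bH$ with $r(hc)=hr(c)$ for $h\in\bH$.

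Let $F_2$ act on the group $C(F_2,\bG_T)$ of continuous maps by $({}^bf)(c):=f(b^{-1}c)$. Let $\bK$ be the uniformly closed subgroup generated by the translates of $x:=\phi\circ r$. The image of $x$ in $C(F_2,Q_j)$ factors through a finite quotient of $F_2$. So the image $\bK_j$ of $\bK$ is a finite $p$-group, on which $F_2$ acts continuously. It follows that $\bK=\varprojlim_j\bK_j$, and that
\[
\bE:=\bK\rtimes F_2
\]
is a pro-$p$ group generated by $x,b_1,b_2$. The evaluation homomorphisms $\bK\to\bG_T$ separate points, so $\bK$ and $\bE$ are torsion-free. For $h\in\bH$, the commutator $h^{-1}xhx^{-1}$ is the constant function $c\mapsto x(hc)x(c)^{-1}=\phi(h)$. Thus $\bG_T$ embeds in $\overline{[\bE,\bE]}$.

Put $q:=p^3\ge8$, and let a generator $t$ of $\bZ_p$ permute the factors of $\bE^{\bZ/q}$ cyclically. Let $y\in\bE^{\bZ/q}$ have entries $x,b_1,b_2$ in positions $0,1,3$, and trivial entries elsewhere. Define
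\[
\bL_T:=\overline{\langle y,t\rangle}\le\bE^{\bZ/q}\rtimes\bZ_p .
\]
This group is torsion-free. Three shifts of $y$ have $x$, $b_1$ and $b_2$ respectively in position $0$. They are supported on $\{0,1,3\}$, $\{-1,0,2\}$ and $\{-3,-2,0\}$, and any two of these sets meet only in $0$. The intersection of $\bL_T$ with the $0$-th factor is therefore a closed normal subgroup of $\bE$ containing the commutators of the three generators. So it contains $\overline{[\bE,\bE]}$, and with it $\bG_T$.

Let $R'_T$ be the kernel of the map $F_2\to\bL_T$ that sends $b_1,b_2$ to $y,t$. It is the decreasing intersection of the analogous kernels formed with $\bK_j$ in place of $\bK$. Those are locally constant in $T$, so $T\mapsto R'_T$ is Borel.

If $T$ is well-founded, then $\bL_T$ is BDH because its subgroup $\bG_T$ is. Otherwise $\bK$ is residually of finite cohomological dimension, and by Proposition \ref{pr:ext} neither $\bE$ nor $\bZ_p$ is BDH. Choose non-empty compact free spaces $X$ for $\bE$ and $X'$ for $\bZ_p$, with nullhomotopic equivariant self-maps $h$ and $h'$. Then $\bE^{\bZ/q}\rtimes\bZ_p$ acts freely on $X^{\bZ/q}\times X'$, and $h^{\bZ/q}\times h'$ is equivariant and nullhomotopic. Restricting the action and using \eqref{eq:null}, we see that $\bL_T$ is not BDH.
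\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
The three sets are coanalytic by Proposition \ref{pr:upper}. By Theorem \ref{th:trees} and Proposition \ref{pr:two}, the complete coanalytic set of well-founded trees is the preimage of each of them under a Borel map.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
(1) The ordinals are countable by Theorem \ref{th:crit}. Suppose they were bounded by a countable $\alpha$. Well-foundedness of $T$ would then be equivalent to $\bu(\bG_T)\le\alpha$, or respectively to $\bu(\bL_T)\le\alpha$. These conditions are Borel by Proposition \ref{pr:upper}, whereas well-foundedness is not.

(2) Only metrizable profinite members of such a family are relevant, and their ordinals have a countable supremum. By \eqref{eq:mono} that supremum would bound $\bu$ on $\mathcal C$, contradicting (1).

(3) By (1), some $\bG\in\mathcal C$ acts freely on $\bG^{*\omega}$. Apply Lemma \ref{le:approx}(1) to that space, which receives equivariant maps from all $\bG^{*n}$.
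\end{proof}

\begin{remark}
The restrictions in Theorem \ref{th:main} cannot be tightened in the obvious ways. ``Metabelian'' cannot be replaced by ``abelian'', by \cite[Theorem 0.2]{cd}. Nor can (b) and (c) be combined, because a finitely generated torsion-free metabelian pro-$p$ group $\bG$ is never BDH.

To see this, note that $\bK:=\overline{[\bG,\bG]}$ is a product of copies of $\bZ_p$, and that some open subgroup $\bE\supseteq\bK$ has $\bE/\bK\cong\bZ_p^n$. By Proposition \ref{pr:ext} there is a compact free $\bE$-space with a nullhomotopic equivariant self-map. The coinduced $\bG$-space also has such a self-map. Its stabilizers meet $\bE$ trivially, so they are finite and hence trivial.
\end{remark}

\end{document}
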